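# A strongly polynomial algorithm for N-player Nash bargaining, linear in the number of frequency bins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leshem and Zehavi computed the two-player FDM/TDM Nash bargaining solution on $K$ frequency bins in $O(K\log K)$ operations. We compute the exact solution for $N$ players, with arbitrary weights and disagreement point, in $O(KN^7\log N)$ operations. The algorithm is deterministic and strongly polynomial.

## 1. Introduction

### The problem

There are $N\ge2$ players and $K\ge 1$ bins. Player $i$ has a rate $R_{ik}\ge0$ on bin $k$, a disagreement rate $c_i\in\mathbb R$ and a weight $w_i>0$. An *allocation* is a matrix $x\ge0$ with $\sum_i x_{ik}=1$ for every $k$. Put $U_i(x)=\sum_kR_{ik}x_{ik}$.

The game is *essential* if some allocation has $U_i(x)>c_i$ for all $i$. In that case a *Nash bargaining solution* is an allocation maximizing
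$$\sum_i w_i\log\big(U_i(x)-c_i\big).\tag{1}$$

In the mask-constrained interference game of [1], all weights are 1, $R_{ik}$ is the interference-free rate at the spectral mask, and $c_i$ is the competitive rate. In algorithmic game theory, (1) is known as the Arrow–Debreu Nash bargaining problem (ADNB). The case $c=0$ is the linear Fisher market.

### Previous results

Write $\nu=N+K$, and let $\mu\le NK$ be the number of positive rates.

- **Two players.** Leshem and Zehavi [1] gave an $O(K\log K)$ algorithm; see also Vazirani [3]. For $N>2$, [1] relies on general convex optimization.
- **Any number of players.** Vazirani [2] gave an exact polynomial algorithm for equal weights. Végh [4] handled arbitrary weights in $O(\mu(\mu+\nu\log\nu)\,\nu\log(\nu H))$ operations, for integer data bounded by $H$. Both bounds depend on the size of the numbers. Végh notes in [4] that his strongly polynomial method for Fisher markets does not seem to capture ADNB. See [11] for recent work on the underlying concave flow problem.
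- **Zero disagreement point.** Orlin [5] gave a strongly polynomial $O(\nu^4\log\nu)$ algorithm. Extensions in other directions appear in [6, 7].
- **Feasibility.** Meeting prescribed rates is a linear generalized flow problem, solvable in strongly polynomial time [8, 9]. Strongly polynomial linear programming has recently been announced [10]. Problem (1) is nonlinear, and we do not use that result.
- **Fixed dimension.** Multidimensional search [12, 13] gives linear time for related problems, with a factor at least exponential in the dimension, which here is $N$.

### The new result

We count arithmetic operations and comparisons.

**Theorem 1.** *There is a deterministic algorithm that, in*
$$O(K\,N^7\log N)$$
*operations, decides whether the game is essential and, if so, returns an exact Nash bargaining solution with at most $N-1$ shared bins. The bound holds for arbitrary real data. For rational data, all intermediate numbers have polynomial bit size.*

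To the best of my knowledge, this is the first strongly polynomial algorithm for ADNB with an unbounded number of players, even for equal weights. A bound linear in $K$ and polynomial in $N$ also appears to be new for Fisher markets.

The dependence on $K$ is optimal, since the output assigns every bin. The exponent of $N$ is not optimized, and for $c=0$ with $K$ comparable to $N$, Orlin's algorithm is faster. The sharing bound $N-1$ is well known (see [16]) and is not claimed as new.

The proof has three parts.

1. Section 3 solves a network version of the problem, without bins. Its integral flows, varying scale and arc contractions follow ideas of Orlin [5], Végh [8] and Olver and Végh [9].
2. Section 4 gives the spectrum to a dummy player and releases it gradually. The dummy puts a floor under all bin prices, so each release reduces to a network problem on the players alone. The pairwise priority queues used there come from transportation algorithms [14, 15].
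3. Section 5 removes a factor $\log K$, using a nested search in the style of Megiddo [12].

We use textbook algorithms for shortest paths and maximum flow [17], and linear-time median selection [18].

## 2. Markets

Write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$.

A *market* consists of $n$ players with data $R,c,w$ as above, together with arcs $a=(i,j)$ between distinct players, each with a *gain* $\gamma_a>0$. We require its cone
$$Q=\{p\in\mathbb R_{>0}^n:\ p_i\ge\gamma_ap_j\text{ for every arc }a=(i,j)\}$$
to be nonempty. Among parallel arcs, only one of largest gain matters for $Q$. Define
$$\pi_k(p)=\max_iR_{ik}p_i,\qquad h(p)=\sum_k\pi_k(p)-\sum_ic_ip_i,\qquad \Phi(p)=h(p)-\sum_iw_i\log p_i.$$
The function $\Phi$ is strictly convex. Its minimizer on $Q$, when it exists, is the *equilibrium* $p^*$.

An arc is *$p$-tight* if its inequality holds with equality at $p$. A flow $f\ge0$ is $p$-tight if it uses only such arcs. An allocation is $p$-tight if $x_{ik}>0$ implies $R_{ik}p_i=\pi_k(p)$. Let $\nabla f(i)$ denote inflow minus outflow at $i$.

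The KKT conditions, with the $i$th equation multiplied by $p_i$, say that $p\in Q$ is the equilibrium exactly when there are $p$-tight $x$ and $f$ with
$$p_i\big(U_i(x)-c_i\big)+\nabla f(i)=w_i\qquad\text{for all }i.\tag{2}$$
Given $p$, finding $f$ and the amounts $\pi_k(p)x_{ik}$ is an ordinary flow feasibility problem in which bin $k$ supplies $\pi_k(p)$. By cancelling cycles we can make its support a forest. At most $n-1$ bins are then shared.

The gain of a path is the product of its arc gains. Since $Q\ne\emptyset$, no cycle has gain above 1. Let $G_{uv}$ be the largest gain of a path from $u$ to $v$, with $G_{uu}=1$ and $G_{uv}=0$ if there is no path. Then $p_u\ge G_{uv}p_v$ on $Q$.

For $\alpha>0$, the vector $(\alpha/G_{uv})_v$ satisfies all arc inequalities, where $\alpha/0=\infty$. Coordinatewise minima preserve these inequalities.

**Lemma 2.** *Suppose $h(p)\ge\kappa\|p\|_\infty$ on $Q$ for some $\kappa>0$, and let $W=\sum_iw_i$. Then $p^*$ exists, and $\bar p_v=\min_uW/(\kappa G_{uv})$ defines a point of $Q$ with $\bar p\ge p^*$.*

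*Proof.* The sublevel sets of $\Phi$ in $Q$ are compact. Optimality along the ray through $p^*$ gives $h(p^*)=W$. Hence $G_{uv}p^*_v\le p^*_u\le W/\kappa$. ∎

Call a market *solvent* if $-\sum_ic_ip_i\ge\|p\|_\infty$ on $Q$. A solvent market has an equilibrium. It stays solvent if we change its bins, or add arcs while keeping the cone nonempty.

**Symbolic weights.** We will use one very large weight $M$ and one very small weight $\varepsilon$. Our algorithms only add and compare weight-dependent quantities, and multiply them by numbers that do not involve the weights. We therefore store these quantities as $\alpha M+\beta+\gamma\varepsilon$ and compare them lexicographically, at constant overhead. The resulting run is the actual run for all sufficiently large $M$ and sufficiently small $\varepsilon>0$.

## 3. Markets without bins

A *network* is a market without bins. Put $b_i=-c_i$ and $s_i(p)=b_ip_i-w_i$. Condition (2) becomes $s_i(p)+\nabla f(i)=0$. Throughout this section we assume that $p^*$ exists.

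### 3.1 Comparison and proximity

**Lemma 3.** *Let $p\in Q$ and let $f$ be a $p$-tight flow. Put*
$$e_i=s_i(p)+\nabla f(i),\qquad E=\sum_ie_i^+,\qquad r_i=p_i^*/p_i.$$

*(a) If $e_i\ge0$ whenever $p_i<p_i^*$, then $p\ge p^*$.*

*(b) If $p\ge p^*$, then $\sum_is_i(p)\ge0$. Moreover, there is an equilibrium flow $f^*$ such that the numbers $z_a=f_a^*/r_i-f_a$, for $a=(i,j)$, satisfy*
$$|z_a|\le E\quad\text{for every }a,\qquad \sum_{a\text{ leaving }i}z_a^+\le E\quad\text{for every }i.$$

*Proof.* A $p$-tight arc $(i,j)$ has $r_i\ge r_j$, and a $p^*$-tight arc has $r_i\le r_j$.

(a) Suppose $\rho=\max_i r_i>1$, and let $T=\{i:r_i=\rho\}$. No $p$-tight arc enters $T$, so $\sum_Ts_i(p)\ge\sum_Te_i\ge0$. No $p^*$-tight arc leaves $T$, so $\sum_Ts_i(p^*)\le0$. Thus
$$\sum_Tw_i\ \ge\ \sum_Tb_ip_i^*\ =\ \rho\sum_Tb_ip_i\ \ge\ \rho\sum_Tw_i,$$
a contradiction.

(b) Choose an equilibrium flow $f^*$ minimizing $\sum_a|z_a|$. Form a digraph $\mathcal D$ containing $a$ when $z_a>0$ and the reverse of $a$ when $z_a<0$, in either case with flow $|z_a|$. The value $r$ is nondecreasing along the arcs of $\mathcal D$.

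Suppose $\mathcal D$ has a directed cycle. Then $r$ is constant on it, so all its underlying arcs are $p^*$-tight. Decrease $f^*$ slightly on its forward arcs, and increase $f^*$ by the same amount on its reversed arcs. This gives an equilibrium flow with smaller $\sum_a|z_a|$. So $\mathcal D$ is acyclic.

We have $r_i\le r_j$ on the support of $f^*$, and $r\le1$. Therefore
$$\nabla z(v)\ \ge\ \frac{\nabla f^*(v)}{r_v}-\nabla f(v)\ =\ \frac{w_v}{r_v}-b_vp_v-\nabla f(v)\ \ge\ -e_v.$$
Summing over $v$ gives $\sum_vs_v(p)=\sum_ve_v\ge0$.

Fix $i$, and let $T$ be the set of nodes that can reach $i$ in $\mathcal D$. No arc of $\mathcal D$ enters $T$. By acyclicity, every arc of $\mathcal D$ leaving $i$ leaves $T$. So the total flow leaving $i$ in $\mathcal D$ is at most $-\sum_T\nabla z(v)\le E$. Both bounds follow. ∎

Part (b), together with (2) for the zero flow, gives a stopping test:
$$p\in Q,\quad p\ge p^*,\quad s_v(p)\le0\text{ for all }v\quad\Longrightarrow\quad p=p^*.\tag{3}$$

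### 3.2 Finding a tight arc

The following procedure starts from $p\in Q$ with $p\ge p^*$. It returns either $p^*$ or a $p^*$-tight arc.

It maintains $p$, a scale $\delta>0$ and an integral flow $f$, which represents the actual flow $\delta f$. For the rest of Section 3, write
$$d_v=\nabla f(v),\qquad \sigma_v=s_v(p)/\delta,\qquad e_v=\sigma_v+d_v.$$
The invariants are:

- **(I1)** $p\in Q$, $p\ge p^*$, and $f$ is $p$-tight with forest support.
- **(I2)** $e_v\le2$ for all $v$.
- **(I3)** If $d_v>0$, then $e_v\le1-1/n$.

If (3) applies at the start, return $p$. Otherwise begin with $f=0$ and $\delta=\max_vs_v(p)$.

During the procedure, $p_v$ will never increase and $p_v/\delta$ will never decrease. Suppose $p_v/\delta$ is multiplied by $\lambda_v$ between two moments, and use primes for the later one. Then $1\le\lambda_v\le\delta/\delta'$, so
$$\sigma_v'=\lambda_v\frac{b_vp_v}{\delta}-\frac{w_v}{\delta'}\ \le\ \lambda_v\sigma_v.\tag{4}$$

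Each iteration consists of a price move and a push.

**Price move.** The residual graph contains all arcs, and also the reverse, with gain $1/\gamma_a$, of every arc with $f_a>0$. The vector $p$ satisfies all residual arc inequalities. Let $\Gamma_{uv}$ be the largest gain of a residual path from $u$ to $v$.

Let $S=\{u:s_u(p)>0\}$. Each $u\in S$ has $b_u>0$, and $d_u\le0$ by (I3). For $0\le t\le\delta$ define
$$\ell_u(t)=\frac{w_u+t(2-d_u)}{b_u}\quad(u\in S),\qquad p_v(t)=\min\Big\{p_v,\ \min_{u\in S}\frac{\ell_u(t)}{\Gamma_{uv}}\Big\}.$$
For $t>0$ put $e_v(t)=s_v(p(t))/t+d_v$. These definitions have the following consequences.

- By (I2), $\ell_u(\delta)\ge p_u$. Hence $p(\delta)=p$.
- The vector $p(t)$ satisfies all residual inequalities. Hence $p(t)\in Q$ and $f$ is $p(t)$-tight.
- As $t$ decreases, $p_v(t)$ does not increase and $p_v(t)/t$ does not decrease.
- (I2) and (I3) hold at scale $t$. For $v\in S$, this follows from $p_v(t)\le\ell_v(t)$ and $d_v\le 0$. For $v\notin S$, it follows from (4).

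Say that $v$ is *attached to $u\in S$* at $t$ if $p_v(t)=\ell_u(t)/\Gamma_{uv}$. In that case
$$\ell_u(t)\ge p_u(t)\ge\Gamma_{uv}p_v(t)=\ell_u(t).$$
So $e_u(t)=2$, and a simple residual path of largest gain from $u$ to $v$ is $p(t)$-tight.

Call $t\in(0,\delta]$ an *event* if some attached node $v$ has $e_v(t)\le-1/n$. For a fixed pair $(u,v)$, this condition is a system of $O(n)$ weak linear inequalities in $t$. So in $O(n^3)$ operations, including the computation of $\Gamma$, we find the largest event $\delta'$ or learn that there is none. If there is none, put $\delta'=0$.

We claim that $p(\delta')\ge p^*$. This is clear if $\delta'=\delta$. Otherwise take $t\in(\delta',\delta]$. For each attached $v$ with $e_v(t)<0$, send $-e_v(t)<1/n$ units to $v$ along a tight simple residual path from a node to which it is attached.

Less than one unit is sent in total. Since $f$ is integral, the resulting flow is nonnegative. Every sender began with excess 2, so every attached node now has nonnegative excess. Every unattached node has $p_v(t)=p_v\ge p_v^*$. Lemma 3(a), applied to $t$ times this flow, gives $p(t)\ge p^*$. The claim follows by continuity. This auxiliary flow is used only in the proof.

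If $\delta'=0$, then $s_v(p(t))\le t(2-d_v)$ gives $s_v(p(0))\le0$ for all $v$. Return $p(0)$, which equals $p^*$ by (3). Otherwise replace $(p,\delta)$ by $(p(\delta'),\delta')$.

**Push.** Take a pair $(u,v)$ witnessing the event. Send one unit along a tight simple residual path from $u$ to $v$. Afterwards $d_u<0$, $e_u=1$ and $e_v\le1-1/n$. Cancel undirected cycles in the support of $f$, preserving integrality and $\nabla f$. All invariants now hold.

If some arc has $f_a>2n$, return it. To see that it is $p^*$-tight, apply Lemma 3(b) to $\delta f$. By (I2), $E\le2n\delta$, so $f_a^*>0$. If there is no such arc, begin another iteration.

### 3.3 Counting the pushes

**Lemma 4.** *For $n\ge2$, the procedure makes $O(n^2\log n)$ pushes.*

*Proof.* Before each push, $f$ has at most $n-1$ positive entries, each at most $2n$. By Lemma 3(b) and (I2),
$$\sum_v\sigma_v^-\ \le\ \sum_v\sigma_v^+\ \le\ 2n+\sum_vd_v^-\ \le\ 2n^2.\tag{5}$$
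Pushes do not change $\sigma$, so the bound $\sum_v\sigma_v^-\le2n^2$ holds throughout.

Call $j$ a *consumer* if $d_j>0$, and put $D_j=-\sigma_j$. No push starts at a consumer, so a consumer remains one. By (I3),
$$D_j\ge d_j-1+1/n\ge1/n.$$
By (4), $D_j'\ge\lambda_jD_j$ between any two moments at which $j$ is a consumer. In particular $D_j$ is nondecreasing, and it stays in $[1/n,\,2n^2]$.

Call a push from $u$ an *activation* if $d_u=0$ just before it. We count activations and other pushes separately.

*Activations.* At an activation of $u$ we have $\sigma_u=2$. Before its next activation, $u$ must receive a push while $d_u=-1$, and at that moment $\sigma_u<1$. By (4), $p_u/\delta$ therefore at least doubles between consecutive activations of $u$.

Just after an activation, flow decomposition gives a directed path in the support of $f$ from $u$ to some consumer $j$. Label the activation $(u,j)$. The path is tight and $p\in Q$, so $p_u=G_{uj}p_j$. The number $G_{uj}$ does not change during the procedure.

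Hence $p_j/\delta$, and with it $D_j$, at least doubles between activations with the same label. Each label therefore occurs at most $1+\log_2(2n^3)$ times. This gives $O(n^2\log n)$ activations.

*Other pushes.* Consider the potential
$$P=\sum_{v:\,d_v<0}(e_v-1)^+.$$
Initially $P=0$. An activation leaves $P$ unchanged, and every other push decreases it by 1. It remains to bound the total increase of $P$ during price moves.

Consider a move with factors $\lambda_v$. Put $\varphi(\lambda)=\min(1,\lambda-1)$, so that $\varphi(\lambda)\le\log_2\lambda$ for $\lambda\ge1$. If $d_v<0$, then $\sigma_v\le2+|d_v|\le3|d_v|$. Each term of $P$ lies in $[0,1]$, so by (4) the term of $v$ grows by at most $3|d_v|\varphi(\lambda_v)$.

On each component of the support of $f$, the factor $\lambda_v$ is constant and the $d_v$ sum to zero. Using $d_j\le D_j+1$, the increase of $P$ is thus at most
$$3\sum_{j:\,d_j>0}d_j\varphi(\lambda_j)\ \le\ 3\sum_{j:\,d_j>0}\Big(D_j'-D_j+\log_2\frac{D_j'}{D_j}\Big).$$
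These sums telescope over the moves. By (5), their total is at most $3\big(2n^2+n\log_2(2n^3)\big)$. ∎

**Proposition 5.** *Given a network with $n\ge2$ nodes and a point $p\in Q$ with $p\ge p^*$, one can compute $p^*$ in $O(n^6\log n)$ operations.*

*Proof.* Run the procedure, at cost $O(n^5\log n)$. If it returns an arc $a=(i,j)$, substitute $p_i=\gamma_ap_j$. This merges $i$ into $j$, with new data $b_j+\gamma_ab_i$ and $w_j+w_i$. Rescale the gains of the arcs at $i$ accordingly, and discard loops and dominated parallel arcs.

The new objective is the old one restricted to a face containing $p^*$, up to an additive constant. So the new equilibrium is the restriction of $p^*$. The current $p$ is also tight on $a$, so its restriction is a valid starting point. Repeat.

There are at most $n-1$ contractions. With one node there is no event, and the procedure returns the equilibrium. ∎

## 4. Releasing the spectrum gradually

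**Proposition 6.** *The equilibrium of a solvent market with $n\ge2$ players and $K\ge1$ bins can be computed in*
$$O\big(K(n^7\log n+n^4\log K)\big)$$
*operations.*

*Proof.* Discard bins on which all rates vanish. Add a dummy player $0$ with weight $\varepsilon$, rate 1 on every bin, and no arcs. Put $m=n+1$. For $\tau=1,\dots,mK+1$, let $\mathcal M_\tau$ be this market with
$$c_0=K-\tau/m.$$
The dummy ensures that
$$\pi_k(p)\ge p_0\qquad\text{for every bin }k.\tag{6}$$
Together with solvency, this gives $h(p)\ge\|p\|_\infty/m$ on the cone of every $\mathcal M_\tau$.

In the last market, $c_0=-1/m$. Extend the original equilibrium by setting $p_0=m\varepsilon$ and giving the dummy nothing. For small $\varepsilon$ the allocation is still tight, and (2) holds. By uniqueness, solving the last market solves the original one. We solve the markets in order.

**The network of an ownership map.** Suppose each bin $k$ has an *owner* $o(k)$ with $R_{o(k)k}>0$. Let $C$ be a set of bins with the following property: for each ordered pair $(i,j)$ of distinct players such that $i$ owns a bin, $C$ contains a bin maximizing $R_{jk}/R_{ik}$ among those owned by $i$.

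Define a network $\mathcal N_\tau$ on the $m$ players, with the same weights and with
$$b_i=\sum_{k:\,o(k)=i}R_{ik}-c_i,$$
where $c_0$ is taken from $\mathcal M_\tau$. It contains the original arcs. For each $k\in C$ and $j\ne o(k)$ with $R_{jk}>0$, it also contains a *bin arc* $[k,j]$ from $o(k)$ to $j$, of gain $R_{jk}/R_{o(k)k}$.

By the choice of $C$, every $q$ in the cone of $\mathcal N_\tau$ satisfies
$$\pi_k(q)=R_{o(k)k}\,q_{o(k)}\qquad\text{for all bins }k.$$
So the functions $h$ of $\mathcal N_\tau$ and $\mathcal M_\tau$ agree on this cone. Whenever the cone is nonempty, Lemma 2 gives an equilibrium $p'$ of $\mathcal N_\tau$.

Given an equilibrium flow $f'$ of $\mathcal N_\tau$, put
$$x'_{jk}=f'_{[k,j]}/\pi_k(p')\tag{7}$$
for each bin arc, and give the remainder of every bin to its owner. *If these remainders are nonnegative*, then $p'$, $x'$ and the flow on the original arcs satisfy (2) for $\mathcal M_\tau$. We show that this can always be arranged.

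**The first market.** Let the dummy own every bin, and choose $C$ with $|C|\le n$. The cone of $\mathcal N_1$ is nonempty, since $p_0$ may be taken large. Compute $p'$ by Lemma 2 and Proposition 5.

No arc enters node 0, and $b_0=1/m$. So its total outflow is $p_0'/m-\varepsilon$. Every bin has price $p'_0$, so the shares in (7) sum to less than $1/m$. The remainders are nonnegative.

**From $\tau$ to $\tau+1$.** Suppose $(p,x,f)$ satisfies (2) for $\mathcal M_\tau$, with at most $m-1$ shared bins. Let $o(k)$ be a player with the largest share of bin $k$, so that
$$x_{o(k)k}\ge1/m.$$
Tightness and (6) give $R_{o(k)k}>0$. Let $C$ consist of the shared bins and one maximizing bin for each ordered pair. Then $|C|\le m^2$.

The vector $p$ lies in the cone of $\mathcal N_{\tau+1}$. Extend $f$ by putting $\pi_k(p)x_{jk}$ on each bin arc $[k,j]$. This flow is $p$-tight. Since only $c_0$ has changed, its excess in the sense of Lemma 3 is $p_0/m$ at the dummy and zero elsewhere. Lemma 3(a) gives $p\ge p'$. So Proposition 5 computes $p'$ starting from $p$.

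Now take the equilibrium flow given by Lemma 3(b), with $E=p_0/m$. Since $\pi_k(p')=r_{o(k)}\pi_k(p)$, we have
$$x'_{jk}-x_{jk}=z_{[k,j]}/\pi_k(p).$$
By (6),
$$\sum_{j\ne o(k)}(x'_{jk}-x_{jk})\ \le\ \frac{p_0/m}{\pi_k(p)}\ \le\ \frac1m\ \le\ x_{o(k)k}.$$
The remainders are therefore nonnegative. Hence $p'$ is the equilibrium of $\mathcal M_{\tau+1}$, and every bin outside $C$ can stay with its owner.

**Cost.** After computing $p'$, both for the first market and in each later step, solve the flow problem (2) with the bins outside $C$ fixed. It has $O(m^2)$ nodes and $O(m^3)$ arcs, and we have shown it is feasible. A cubic maximum flow algorithm and cycle cancellation give a solution with at most $m-1$ shared bins in $O(m^6)$ operations.

For each ordered pair $(i,j)$, keep the bins owned by $i$ in a balanced search tree keyed by $R_{jk}/R_{ik}$. Also maintain the sums $\sum_{o(k)=i}R_{ik}$. Initialization costs $O(mK\log (2K))$. Only bins of $C$ change owner, so updating these structures and finding the next $C$ costs $O(m^3\log(2K))$.

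Each of the $mK+1$ steps thus costs $O(m^6\log m+m^3\log K)$. ∎

## 5. Removing the factor log K

**Proposition 7.** *The equilibrium of a solvent market with $n\ge2$ players and $K\ge1$ bins can be computed in $O(Kn^7\log n)$ operations.*

*Proof.* Put
$$L=10n\lceil\log_2n\rceil,\qquad A=(n^2L)^n,\qquad Z=2^{(L+1)n^2}.$$
Since $L\le n^5$, we have $2^L\ge n^{10n}\ge4n^2A$.

If $K\le4AZ$, then $\log K=O(n^3\log n)$ and Proposition 6 suffices. So assume $K>4AZ$. We reduce the problem to at most $A$ solvent markets on the same players, with at most $K/2$ bins in total.

**Types.** For $i<j$, a bin with $R_{ik},R_{jk}>0$ has the *breakpoint* $R_{ik}/R_{jk}$. Comparing it with $p_j/p_i$ determines the sign of $R_{ik}p_i-R_{jk}p_j$.

For each pair, use $L$ rounds of median splitting to choose fewer than $2^L$ *thresholds*. They divide $(0,\infty)$ into open *gaps*, each containing at most $K/2^L$ breakpoints, counted with multiplicity.

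The *type* of a bin records which of its rates are positive, and which threshold or gap contains each of its breakpoints. There are at most $Z$ types. In $O(Kn^2L)$ operations we group the bins by type and sum the rate vectors within each type.

**Windows.** For $y>0$ and $i<j$, let $I_{ij}$ be the closed interval between the nearest thresholds strictly below and strictly above $y_j/y_i$. Use $0$ or $\infty$ where no such threshold exists. The *window*
$$B(y)=\{p>0:\ p_j/p_i\in I_{ij}\text{ for all }i<j\}$$
is defined by arc inequalities and contains $y$ in its interior.

Call a bin *critical* if, for some pair, its breakpoint lies in a gap contained in $I_{ij}$. This depends only on its type. Each $I_{ij}$ contains at most two gaps, so at most $n^2K/2^L$ bins are critical.

Fix a noncritical type and $p\in B(y)$. For each pair, the sign of $R_{ik}p_i-R_{jk}p_j$ is the same for all bins of that type. Indeed, either one of the two rates is zero, or the breakpoints all equal one threshold, or they all lie in a gap disjoint from $I_{ij}$.

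These bins therefore have a common maximizing player at $p$. Replacing them by one bin with their summed rates leaves $\Phi$ unchanged on $B(y)$.

Now let $F\subseteq Q$ be a cone defined by additional arcs, and let $y\in F$. Minimizing $\Phi$ on $F\cap B(y)$ amounts to solving a solvent market with at most
$$n^2K/2^L+Z\ \le\ K/(2A)\tag{8}$$
bins. We solve that market recursively and call this a *window solve*. Given the groups and their sums, building it takes $O(n^2K/A)$ operations.

**Nested search.** We describe a procedure $\mathrm{Search}(F)$ that returns the minimizer $p^F$ of $\Phi$ on a nonempty cone $F$ as above. For each $i<j$, it locates $p_j^F/p_i^F$ among the thresholds by binary search, using at most $L$ three-way comparisons. This determines $B(p^F)$. One window solve then returns $p^F$.

It remains to compare $p_j^F/p_i^F$ with a threshold $\theta$. The values of $p_j/p_i$ on $F$ form the interval $[G_{ji},1/G_{ij}]\cap(0,\infty)$, where $G$ is computed from the arcs defining $F$. If this interval is a single point or does not contain $\theta$, the comparison is immediate.

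Otherwise $F_\theta=F\cap\{p_j=\theta p_i\}$ is nonempty, is defined by two more arcs, and has smaller dimension than $F$. Compute $y=\mathrm{Search}(F_\theta)$. Then compute the minimizer $y'$ on $F\cap B(y)$ by a window solve. We claim that
$$\operatorname{sign}(y_j'-\theta y_i')=\operatorname{sign}(p_j^F-\theta p_i^F).$$

If $p^F\in F_\theta$, then $p^F=y=y'$. Otherwise $\Phi(p^F)<\Phi(y)$. Moving slightly from $y$ towards $p^F$ stays in $F\cap B(y)$ and decreases $\Phi$, so $\Phi(y')<\Phi(y)$. By convexity, $\Phi<\Phi(y)$ on the whole segment from $y'$ to $p^F$. This segment lies in $F$ and cannot meet $F_\theta$, which proves the claim.

**Cost.** Let $A_d$ be the largest number of window solves made by Search on a cone of dimension at most $d$. Then $A_1=1$ and
$$A_d\le\binom n2L(A_{d-1}+1)+1\le n^2LA_{d-1}.$$
So $\mathrm{Search}(Q)$ makes at most $A$ window solves. By (8), they involve at most $K/2$ bins in total.

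Every call of Search ends in its own window solve, so there are also at most $A$ calls. All work outside the recursive solves is therefore $O(Kn^2L)$. Induction on $K$ gives the stated bound. ∎

## 6. Proof of Theorem 1

Assign bins with all rates zero arbitrarily. Add a *bank* $\mathsf b$ with zero rates, weight $M$, disagreement value
$$c_{\mathsf b}=-1-\sum_{i=1}^Nc_i^+,$$
and an arc of gain 1 to every original player. On the resulting cone, $p_{\mathsf b}=\|p\|_\infty$ and
$$-c_{\mathsf b}p_{\mathsf b}-\sum_{i=1}^Nc_ip_i\ge p_{\mathsf b}.$$
So the market is solvent. Proposition 7 computes its equilibrium $p$ in $O(KN^7\log N)$ operations.

**Correctness.** Suppose the game is essential, and let $x^*$ maximize (1). Put $q_i=w_i/(U_i(x^*)-c_i)$. The first-order conditions for (1) say that $x^*$ is $q$-tight. For large $M$, the vector $q$ extended by $q_{\mathsf b}=M/|c_{\mathsf b}|$ lies in the cone and satisfies (2) with zero flow. By uniqueness it equals $p$. In particular, the original players' prices do not depend on $M$.

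Accordingly, if some original player's price depends on $M$, report that the game is not essential. Otherwise test whether there is a $p$-tight allocation among the original players with
$$p_i\big(U_i(x)-c_i\big)=w_i\qquad(i=1,\dots,N).\tag{9}$$
By the preceding paragraph, one exists if the game is essential. Conversely, any such allocation has $U_i(x)>c_i$ for all $i$ and satisfies the first-order conditions for the concave objective (1). It is therefore a Nash bargaining solution.

**Recovering the allocation.** Test (9) is a bipartite flow problem with $O(NK)$ arcs, in which every simple path has $O(N)$ arcs. Dinic's algorithm uses $O(N)$ phases of cost $O(N^2K)$ each.

To obtain forest support, insert the bins one at a time and cancel cycles, setting aside bins that have a single holder. The working graph has $O(N)$ nodes and edges, so this costs $O(N^2K)$. At most $N-1$ bins remain shared.

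**Bit size.** Suppose the input is rational. Apart from the constants 0 and 1, every rate in the recursion is a sum of input rates, and every gain is a ratio of such rates. Each network undergoes $O(N)$ contractions, which produce sums of products of $O(N)$ of its initial data. Hence all network data and path gains have polynomial size.

In the procedure of Section 3, each new price or scale has the form $\alpha y+\beta$. Here $y$ is a single earlier price or scale, and $\alpha,\beta$ have size polynomial in the network data. Sizes therefore grow only additively over the polynomially many iterations in Proposition 5.

On the final contracted network the output satisfies $p_v=w_v/b_v$. So the size of the output is bounded independently of the starting point, and no growth accumulates across the steps of Sections 4 and 5. The flow computations only add and subtract numbers with a common denominator of polynomial size. These bounds apply coefficientwise to symbolic quantities. ∎

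## References

1. A. Leshem and E. Zehavi, *Cooperative game theory and the Gaussian interference channel*, arXiv:0708.0846.
2. V. V. Vazirani, *The notion of a rational convex program, and an algorithm for the Arrow–Debreu Nash bargaining game*, J. ACM 59 (2012).
3. V. V. Vazirani, *2-player Nash and nonsymmetric bargaining games: algorithms and structural properties*, arXiv:0908.1181.
4. L. A. Végh, *Concave generalized flows with applications to market equilibria*, Math. Oper. Res. 39 (2014); arXiv:1109.3893.
5. J. B. Orlin, *Improved algorithms for computing Fisher's market clearing prices*, STOC 2010.
6. L. A. Végh, *A strongly polynomial algorithm for a class of minimum-cost flow problems with separable convex objectives*, SIAM J. Comput. 45 (2016).
7. J. Garg, S. Taherijam and V. V. Vazirani, *A strongly polynomial algorithm for Arctic auctions*, arXiv:2604.24756.
8. L. A. Végh, *A strongly polynomial algorithm for generalized flow maximization*, Math. Oper. Res. 42 (2017).
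9. N. Olver and L. A. Végh, *A simpler and faster strongly polynomial algorithm for generalized flow maximization*, J. ACM 67 (2020).
10. *Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations*, arXiv:2612.15390.
11. *Two-sparse finite-sum optimization*, arXiv:2612.06765.
12. N. Megiddo, *Linear programming in linear time when the dimension is fixed*, J. ACM 31 (1984).
13. E. Zemel, *An O(n) algorithm for the linear multiple choice knapsack problem and related problems*, Inform. Process. Lett. 18 (1984).
14. T. Tokuyama and J. Nakano, *Efficient algorithms for the Hitchcock transportation problem*, SODA 1992.
15. U. Brenner, *A faster polynomial algorithm for the unbalanced Hitchcock transportation problem*, Oper. Res. Lett. 36 (2008).
16. F. Sandomirskiy and E. Segal-Halevi, *Efficient fair division with minimal sharing*, arXiv:1908.01669.
17. R. K. Ahuja, T. L. Magnanti and J. B. Orlin, *Network Flows*, Prentice Hall, 1993.
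18. M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan, *Time bounds for selection*, J. Comput. System Sci. 7 (1973).
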